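\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=27mm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\e}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
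\newtheorem*{corB}{Corollary B}
\numberwithin{equation}{section}

\begin{document}

\title{Products of two derangements in all finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D06; Secondary 20B15, 20C33, 20G40}

\begin{abstract}
Larsen, Shalev and Tiep showed that the derangements of a large enough finite simple transitive permutation group form a set whose square is the whole group. They conjectured that this holds for every non-abelian finite simple group, whatever its order. We prove their conjecture. The proof combines the Gauss decomposition of Ellers and Gordeev with new product theorems for groups of Lie type, which hold in small rank and over small fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coverings of finite simple groups by products of two normal subsets have been studied intensively, in connection with Thompson's conjecture and with Waring problems for word maps. This paper concerns a normal subset that comes from permutation groups. If $H$ is a proper subgroup of a finite group $G$, the elements of
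$$\cD(G,H)=G\smallsetminus\bigcup_{g\in G}H^g$$
are those with no fixed point on $G/H$, and are called \emph{derangements}. They exist by a theorem of Jordan. For simple $G$, Fulman and Guralnick \cite{FG} bounded their proportion from below by an absolute constant. See \cite{Ha} for a recent survey.

Larsen, Shalev and Tiep \cite[Theorem B]{LST1} proved that $\cD(G,H)^2=G$ once the simple group $G$ is large enough, and they also treated all alternating groups. In \cite{LST2} they conjectured that the condition on $|G|$ can be dropped. Their argument for groups of Lie type is asymptotic at several points and does not reach small rank or small fields. Positive density is not enough in itself: Sheinfeld \cite{Sh} has found inverse-closed normal subsets of density at least $1/960$, in arbitrarily large simple groups, whose squares are not the whole group.

The closest work on the conjecture is that of Burness and Fusari \cite{BF}. They proved it for sporadic groups, for groups of Lie type of rank one, and for primitive actions with solvable point stabilizers. They also proved it for $\PSL_n(q)$, except when $n\ge4$ and $H$ fixes a point or a hyperplane. Finer questions about alternating groups are studied in \cite{KK}. We settle the conjecture in full.

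\begin{thmA}
If $G$ is a non-abelian finite simple group and $H$ is any proper subgroup of $G$, then $\cD(G,H)^2=G$.
\end{thmA}

Burness and Fusari \cite[\S1]{BF} showed that the conjecture implies the following statement, which now holds unconditionally.

\begin{corB}
Let $N$ be the socle of a finite primitive permutation group of degree at least $3$. Then each element of $N$ is a product of two derangements lying in $N$.
\end{corB}

The proof of Theorem A has three main ingredients. The first is the Gauss decomposition of Ellers and Gordeev. It reduces the problem to factoring the elements of a single Levi subgroup, which we are free to choose (Lemma \ref{levi}). Ellers and Gordeev \cite{EG2} used a similar passage to Levi subgroups in their work on Thompson's conjecture. Since we need not prescribe the conjugacy classes of the factors, no regularity assumption is required, and the reduction works over every field.

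The second ingredient develops the method of Malle, Saxl and Weigel \cite{MSW}, which is also the one used in \cite{LST1}. There one picks two maximal tori such that few characters are non-zero on regular elements of both, and estimates these characters. For symplectic and orthogonal groups we replace the tori by two twisted Levi subgroups. The character sum then collapses to $1\pm\chi(g)/\chi(1)$, and nothing has to be estimated (Theorem \ref{two}).

The third ingredient is used for linear and unitary groups, where we work with a single torus and a long character sum. We show that the sum is non-zero because one of its terms dominates $p$-adically (Proposition \ref{typeA}). For semisimple elements, where the dominant term is the Steinberg character, this idea is due to Gow \cite{Gow}.

We rely on the classification of finite simple groups and on published results about their maximal subgroups. Six small groups require data from \cite{Atlas}. No machine computation is needed beyond that in the works we cite. We do not prove the stronger conjecture of \cite{BF} that, with one exception, the product of two \emph{conjugacy classes} of derangements covers $G\smallsetminus\{1\}$.

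Section 2 collects facts from Deligne--Lusztig theory. Section 3 contains the product theorems, which do not involve $H$ and may be useful elsewhere. Theorem A is proved in Section 4.

\section{Convolution of Deligne--Lusztig characters}

Let $\bG$ be a connected reductive group in characteristic $p$ with a Steinberg endomorphism $F$. Put $G=\bG^F$ and $Z=\mathbf Z(G)$, and write $x=x_sx_u$ for the Jordan decomposition. An element is \emph{$r$-singular} if its order is divisible by the prime $r$. A prime is a \emph{primitive prime divisor} of $q^d-1$ if $q$ has order $d$ modulo it, and $\Phi_d^*(q)$ is the largest divisor of $q^d-1$ composed of such primes. By Zsigmondy's theorem, $\Phi_d^*(q)>1$ for $d\ge3$ unless $(q,d)=(2,6)$.

The convolution of class functions $f,f'$ on $G$ is
\begin{equation}\label{conv}
(f*f')(g)=\frac1{|G|}\sum_{xy=g}f(x)f'(y)=\sum_{\chi\in\Irr(G)}[f,\chi]\,[f',\chi]\,\frac{\chi(g)}{\chi(1)}.
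\end{equation}
If this is non-zero, then $g=xy$ for some $x,y$ with $f(x)f'(y)\ne0$.

Let $\bL$ be an $F$-stable Levi subgroup and $L=\bL^F$, and let $R_L=R_L^G$ be Lusztig induction. By a linear character of $L$ we mean one that is trivial on $[\bL,\bL]^F$. For a maximal torus $T=\mathbf T^F$ put $W(T)=N_G(\mathbf T)/T$. We use the following standard facts; see \cite{Ca,GeM}.

\begin{enumerate}[\rm(R1)]
\item Let $\phi$ be a linear combination of linear characters of $L$. If $R_L(\phi)(x)\ne0$, then $x_s$ is conjugate to some $y\in L$ with $\phi(y)\neq0$. This follows from the character formula.
\item A linear character $\theta$ of $L$ corresponds to an element $z$ of the same order in the dual group $G^*$. The constituents of $R_L(\theta)$ lie in the rational Lusztig series of $z$, and elements that are not $G^*$-conjugate have disjoint series.
\item For unipotent $u$, the value $R_T(\theta)(u)$ is an integer independent of $\theta$. It is congruent modulo $p$ to $R_T(\theta)(1)=\pm|G:T|_{p'}$, so it is prime to $p$.
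\item If $\theta\in\Irr(T)$ is in general position, that is, has trivial stabilizer in $W(T)$, then $\pm R_T(\theta)$ is irreducible. Different $W(T)$-orbits give different characters.
\end{enumerate}

The next lemma is the argument of \cite{Gow}, stated for class functions.

\begin{lem}\label{gow}
Suppose that $\bG$ is simple and simply connected and that $G$ is quasisimple. Let $f,f'$ be combinations of irreducible characters with algebraic integer coefficients, in each of which the Steinberg character $\St$ has coefficient $\pm1$. Then $(f*f')(g)\ne0$ for every semisimple $g\in G\smallsetminus Z$.
\end{lem}

\begin{proof}
Put $\omega_\chi=|g^G|\chi(g)/\chi(1)$. Every $\chi\ne\St$ lies in a $p$-block of maximal defect \cite{Hu}, and $p$ divides $|g^G|$. So $\omega_\chi$ vanishes modulo any prime ideal above $p$. As $\omega_{\St}=\pm|g^G|_{p'}$, formula \eqref{conv} shows that $|g^G|(f*f')(g)$ does not vanish modulo such an ideal.
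\end{proof}

\section{Product results for groups of Lie type}

\subsection{Linear and unitary groups}

Write $\GL_k^+=\GL_k$ and $\GL_k^-=\GU_k$, and put $Q=\e q$. The maximal tori $T_w$ of $\GL_k^\e(q)$ are indexed by $w\in\SSS_k$, and an $l$-cycle of $w$ contributes a cyclic factor of order $|Q^l-1|$. We have $R_{T_w}(1)=\sum_{\lambda\vdash k}\psi^\lambda(w)R_\lambda$, where $\psi^\lambda\in\Irr(\SSS_k)$ and the $\pm R_\lambda$ are the unipotent characters. Hence
\begin{equation}\label{selfconv}
R_{T_w}(1)*R_{T_w}(1)=\sum_{\lambda\vdash k}\psi^\lambda(w)^2\,\frac{R_\lambda}{R_\lambda(1)},
\end{equation}
and the same holds in $\SL_k^\e(q)$. Fix a $p$-adic valuation $v$ on $\overline{\mathbb Q}$ with $v(q)=1$. Then $v(R_\lambda(1))=\sum_i(i-1)\lambda_i$.

Let $g\in\GL_k^\e(q)$. The map $\mu\mapsto\mu^Q$ permutes the eigenvalues of $g$, and we call its fixed points \emph{rational}. For an orbit $o$, let $m_o$ be the number of Jordan blocks belonging to each eigenvalue in $o$. Then $m=\sum_o|o|m_o$ is the total number of Jordan blocks over $\overline\F_q$. Define $\alpha_1,\dots,\alpha_{m-1}$ by
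\begin{equation}\label{alpha}
\prod_o\prod_{i=0}^{m_o-1}\bigl(1-(Q^it)^{|o|}\bigr)=(1-t)\prod_{i=1}^{m-1}(1-\alpha_it),
\end{equation}
and let $\sigma_j\in\Z$ be their $j$th elementary symmetric function.

\begin{lem}\label{hooks}
\begin{enumerate}[\rm(i)]
\item $R_{(k-j,1^j)}(g)=\sigma_j$ for $0\le j\le k-1$.
\item If $g$ has no Jordan block of size $1$ with a rational eigenvalue, then $R_{(k-j,2,1^{j-2})}(g)=\sigma_1\sigma_{j-1}-\sigma_j$ for $2\le j\le k-2$.
\end{enumerate}
\end{lem}

\begin{proof}
By the character formula and Ennola duality for Green functions \cite{Ka}, $R_\lambda(g)$ is the value at $Q$ of a polynomial that depends only on $\lambda$, the orbit sizes and the Jordan types, and not on $\e$. The same is true of $\sigma_j$. All such data occur in $\GL_k(q)$ for large $q$, so we may assume $\e=+$. Put $V=\F_q^k$.

(i) Harish-Chandra induction of $\St\otimes1$ from $\GL_j(q)\times\GL_{k-j}(q)$ gives $R_{(k-j,1^j)}+R_{(k-j+1,1^{j-1})}$, with one term omitted if $j=0$ or $k$. Its value at $g$ is $\sum_W\St(g|_W)$, summed over the invariant subspaces $W$ of dimension $j$. Only those $W$ on which $g$ is semisimple contribute. Such a $W$ amounts to a choice, for each $o$, of a subspace of an $m_o$-dimensional space over $\F_{q^{|o|}}$. If these subspaces have dimensions $l_o$, then
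$$(-1)^{\dim W}\St(g|_W)=\prod_o(-1)^{l_o}q^{|o|\binom{l_o}2}.$$
By the $q$-binomial theorem, $(1-t)\sum_j(-t)^jR_{(k-j,1^j)}(g)$ is therefore the left side of \eqref{alpha}.

(ii) Harish-Chandra induction from $\GL_1(q)\times\GL_{k-1}(q)$ gives
$$\sum_\ell R_{(k-j,1^{j-1})}(g|_{V/\ell})=\sigma_{j-1}+R_{(k-j,2,1^{j-2})}(g)+\sigma_j,$$
where $\ell$ runs over the $1+\sigma_1$ invariant lines. If $g$ acts on $\ell$ as $\mu$, the hypothesis gives $\ell\subseteq(g-\mu)V$. So $g$ has the same numbers $m_o$ on $V/\ell$ as on $V$, and by (i) the left side is $(1+\sigma_1)\sigma_{j-1}$.
\end{proof}

\begin{prop}\label{typeA}
\begin{enumerate}[\rm(i)]
\item Let $G=\SL_k(q)$ be quasisimple, let $T$ be a torus corresponding to a $k$-cycle, and let $\theta\in\Irr(T/Z)$ be in general position. Then each element of $G$ is a product of two elements whose semisimple parts are conjugate into $T\smallsetminus\ker\theta$.
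\item Let $r$ be a prime modulo which $-q$ has odd order $e\ge3$, and let $G$ be $\GU_e(q)$, $\SU_e(q)$ or $\SU_{e+1}(q)$. Then each element of $G$ is a product of two $r$-singular elements.
\end{enumerate}
\end{prop}

\begin{proof}
In case (ii), let $k\in\{e,e+1\}$ be the dimension, let $T$ correspond to an $e$-cycle in $\SSS_k$, and let $\theta\in\Irr(T)$ have order $r$. The group $W(T)$ is cyclic of order $e$, and a generator acts by $\theta\mapsto\theta^{-q}$. So $\theta$ is in general position, and it is trivial on $Z$.

In both cases put $f=R_T(1-\theta)$. By (R1), $g$ has the required form if $(f*f)(g)\ne0$. By (R2) and (R4),
\begin{equation}\label{ff}
(f*f)(g)=(R_T(1)*R_T(1))(g)+\frac{R_T(\theta)(g)}{R_T(\theta)(1)},
\end{equation}
and the last term has non-negative valuation. Let $\nu$ be the number of distinct eigenvalues of $g$.

\smallskip
(a) Suppose $\nu=1$. Multiplying by a central element, we may assume that $g$ is unipotent, and the case $g=1$ is clear. In case (i) all $\sigma_j$ are non-negative. So the first term of \eqref{ff} is at least $1$, while the second has absolute value less than $1$. In case (ii), $\theta$ and $\theta^{-1}$ are not conjugate, since $e$ is odd. The function $f'=R_T(\theta-\theta^{-1})$ is supported on $r$-singular elements, and $(f'*f')(g)=2R_T(1)(g)/R_T(1)(1)\ne0$ by (R3).

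\smallskip
(b) From now on let $\nu\ge2$. Each $\alpha_i$ is a root of unity times a power $q^{v_i}$, and we number them so that $v_1\le v_2\le\cdots$. By \eqref{alpha}, $v_1=\dots=v_{\nu-1}=0$ and $v_{i+1}\le v_i+1$. Hence $v_i\le i-1$, and the numbers $V_j=\sum_{i\le j}(v_i-i)$ satisfy $0=V_0>V_1>\dots>V_{m-1}$. Moreover $\sigma_j=0$ for $j\ge m$, and
\begin{equation}\label{val}
v(\sigma_j)\ge V_j+\binom{j+1}2\quad(j<m),\qquad\text{with equality for }j=m-1.
\end{equation}

Suppose that $T$ corresponds to a $k$-cycle. By \eqref{selfconv} and Lemma \ref{hooks}(i), the first term of \eqref{ff} is $\sum_{j<m}\sigma_j/R_{(k-j,1^j)}(1)$. By \eqref{val}, the summand $j=m-1$ has valuation $V_{m-1}<0$, and every other summand has larger valuation. So $(f*f)(g)\ne0$.

\smallskip
(c) It remains to treat $G=\SU_k(q)$ with $k=e+1$. If $g$ has a Jordan block of size $1$ with a rational eigenvalue, then it has a non-singular eigenvector. So it lies in a subgroup $\GU_e(q)$, which has been dealt with. Assume that there is no such block. By Lemma \ref{gow} we may also assume that $g$ is not semisimple, so $\St(g)=0$ and $m\le k-1$. The Murnaghan--Nakayama rule and Lemma \ref{hooks}(ii) give
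$$(R_T(1)*R_T(1))(g)=1+\sum_{j=2}^{k-2}(A_j-B_j),\qquad A_j=\frac{\sigma_1\sigma_{j-1}}{d_j},\quad B_j=\frac{\sigma_j}{d_j},$$
where $d_j=R_{(k-j,2,1^{j-2})}(1)$ has valuation $\binom j2+1$. Here $A_j=0$ for $j>m$ and $B_j=0$ for $j\ge m$. For the other $j$, \eqref{val} gives
$$v(A_j)\ge v(\sigma_1)+V_{j-1}-1,\qquad v(B_j)\ge V_j+j-1,$$
with equality for $A_m$ and $B_{m-1}$. The sequence $V_j+j-1$ is negative and non-increasing.

Suppose $\sigma_1\ne0$. Then $m\le k-2$. Indeed, if $m=k-1$, the unique block of size $2$ is the only block with a rational eigenvalue, which gives $\sigma_1=0$. Now $\sigma_1$ is a non-zero integer with $|\sigma_1|\le\sum_{i<m}q^{i-1}<q^{m-1}$, so $v(\sigma_1)<m-1$. Therefore $v(A_m)<V_{m-1}+m-2$, and $A_m$ is the unique term of least valuation in \eqref{ff}.

Suppose $\sigma_1=0$. The number of rational eigenvalues is congruent to $\sigma_1+1$ modulo $p$, so it is neither $0$ nor $2$. Thus $\nu\ge3$. Then $2\le m-1\le k-2$, and $v_j\le j-2$ for $j\ge2$. So $V_j+j-1$ is strictly decreasing for $j\ge1$, and $B_{m-1}$ is the unique term of least valuation. In both cases $(f*f)(g)\ne0$.
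\end{proof}

\subsection{Symplectic and orthogonal groups}

In this subsection $G$ is quasisimple and is one of $\Sp_{2n}(q)$ with $n\ge2$ (type $C$), $\Spin_{2n+1}(q)$ with $n\ge3$ and $q$ odd (type $B$), or $\Spin^\e_{2n}(q)$ with $n\ge4$ (type $D$). Let $V$ be the natural module.

A \emph{signed cycle} is a symbol $\tau=e^\eta$ with $n/2<e\le n$ and $\eta=\pm$. In type $D$ we require $\eta=\e$ if $e=n$. Put $a=n-e$ and write $V=V_1\perp V_2$, where $V_1$ has dimension $2e$ and, in the orthogonal case, type $\eta$. Let $T_e^\eta$ be the cyclic maximal torus of order $q^e-\eta$ in $\Sp(V_1)$ or $\SO(V_1)$. The preimage $L_\tau$ in $G$ of $T_e^\eta\times\Sp(V_2)$ or $T_e^\eta\times\SO(V_2)$ is the group of fixed points of an $F$-stable Levi subgroup.

Let $\pi\colon L_\tau\to T_e^\eta$ be the projection, and let $N_\tau=|\pi(L_\tau)|$. Then $N_\tau=q^e-\eta$, except that $N_\tau=(q^n-\eta)/2$ when $G$ is a spin group, $q$ is odd and $e=n$. We call $x\in G$ a \emph{$\tau$-element} if $x_s$ is conjugate to some $y\in L_\tau$ such that $\pi(y)$ generates $\pi(L_\tau)$. Such an element has an eigenvalue of order $N_\tau$ on $V$.

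A pair of signed cycles $\tau=e^\eta$, $\tau'=(e')^{\eta'}$ is \emph{admissible} if $e\ne e'$, or if $e=e'=n$ and $\eta\ne\eta'$.

\begin{thm}\label{two}
If $\tau,\tau'$ is an admissible pair, then every element of $G\smallsetminus Z$ is the product of a $\tau$-element and a $\tau'$-element.
\end{thm}

We use Lusztig's symbols in the following form. A \emph{configuration} is a set of beads in $\Z\times\{\pm\}$ that differs from $\{(i,\sigma):i<0\}$ in finitely many places. Beads with $i\ge0$ are \emph{particles}, and empty places with $i<0$ are \emph{holes}. In types $B$ and $C$ the particles outnumber the holes by one. In type $D$ their numbers are equal, and the product of the signs of all particles and holes is $\e$. After shifting and truncation, the two rows are the rows of a symbol. So configurations, up to reversing all signs, label the unipotent characters, with the usual doubling for degenerate symbols.

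In types $B$ and $C$, the trivial character in rank $a$ has a single particle, at $a$. In type $D$ it has a hole at $-1$ and a particle at $a-1$ if $a\ge1$, and no holes or particles if $a=0$.

A \emph{$\tau$-move} takes a bead from $(i,\sigma)$ to an empty place $(i+e,\eta\sigma)$. This adds an $e$-hook if $\eta=+$ and an $e$-cohook if $\eta=-$. Let $\psi$ be a unipotent character of $L_\tau$, which we take to be trivial in type $D$. By Asai's theorem \cite[Theorem 4.6.9]{GeM}, \cite[\S3]{LM}, $R_{L_\tau}(\psi)$ is a sum, with coefficients $\pm1$, of the characters obtained from $\psi$ by one $\tau$-move. The only exception is $\tau=n^+$ in type $D$ with $n$ even, where characters with degenerate symbols occur as well.

\begin{lem}\label{common}
If $\tau,\tau'$ is admissible, then $R_{L_\tau}(1)$ and $R_{L_{\tau'}}(1)$ have at most one non-trivial common constituent. Their convolution vanishes nowhere on $G\smallsetminus Z$.
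\end{lem}

\begin{proof}
Assume $a\le a'=n-e'$. In types $B$ and $C$, a non-trivial constituent of $R_{L_\tau}(1)$ has one hole $(-j,\sigma)$, a particle $(e-j,\eta\sigma)$, and a second particle at $a$. Suppose that it also occurs for $\tau'$. If $a<a'$, then $\{a,e-j\}=\{a',e'-j\}$ forces $j=n-a-a'$, and the particles are $(a',\eta\sigma)$ and $(a,\eta'\sigma)$. If $a=a'=0$, then $(n-j,+)$ and $(n-j,-)$ are both particles, so $j=n$. In each case the configuration is unique up to reversing signs.

In type $D$ we have $a<a'$. A non-trivial constituent for $\tau'$ is of one of two kinds. The first kind has one hole, at $-1-e'$, and one particle, at $a'-1$. The second has holes at $-1$ and $(-j,\sigma)$, and particles at $a'-1$ and $(e'-j,\eta'\sigma)$. Neither is degenerate, as $e'>a'$.

If $a=0$, the non-degenerate constituents for $\tau$ have a single hole. So only the first kind can be common, and its signs are determined by $\e$ up to reversal. If $a\ge1$, the same description applies to $\tau$, and a common constituent must be of the second kind for both. Then $j=n-a-a'+1\ge2$, the particles are $(a'-1,\eta\sigma)$ and $(a-1,\eta'\sigma)$, and $\e$ determines the sign of the hole at $-1$.

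Thus the convolution is $1$ or $1\pm\chi/\chi(1)$ with $1\ne\chi\in\Irr(G)$. As $G$ is quasisimple, $|\chi(g)|<\chi(1)$ for $g\notin Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $t$ generate $\pi(L_\tau)$, and put
$$f=\sum_{\beta\in\Irr(\pi(L_\tau))}\overline{\beta(t)}\,R_{L_\tau}(\beta\circ\pi).$$
By (R1), $f$ is supported on $\tau$-elements. Define $f'$ in the same way from $\tau'$. By Lemma \ref{common} it suffices to show that the terms indexed by $\beta$ and $\beta'$ have no common constituent unless $\beta=\beta'=1$.

Suppose that they have one. By (R2), $\beta$ and $\beta'$ have the same order, so assume that both are non-trivial. The element of $G^*$ corresponding to $\beta\circ\pi$ is the image of an element $z$ of $\SO_{2n+1}(q)$, $\Sp_{2n}(q)$ or $\SO_{2n}^\e(q)$, in types $C$, $B$, $D$ respectively. We ignore one eigenvalue $1$ in the first case. Then $z$ has eigenvalues $\zeta^{\pm q^i}$ for $0\le i<e$, where $\zeta^{q^e-\eta}=1\ne\zeta$, together with $2a$ eigenvalues $1$. Define $z'$ likewise. By (R2), $z$ has the same eigenvalues as $z'$ or $-z'$.

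If $e>e'$, then $z$ has an eigenvalue $\pm1$ of multiplicity $2a'$. But these multiplicities lie in $\{0,2a,2e\}$, while $a<a'<e$. This is a contradiction.

If $e=e'=n$, then $\zeta^{q^n-1}=\zeta^{q^n+1}=1$, so $q$ is odd and $\zeta=-1$, and the same holds for $z'$. In type $B$ this makes $z$ central and $\beta$ trivial. In type $C$, the $(-1)$-eigenspaces of $z$ and $z'$ have different types $\eta$ and $\eta'$, so $z$ and $z'$ are not conjugate in $G^*=\SO_{2n+1}(q)$. Both conclusions are contradictions.
\end{proof}

Stabilizers of non-singular $1$-spaces need a separate result. The four characters in its proof also appear in \cite[\S9.4]{LST1}, where they are estimated for large $n$.

\begin{prop}\label{hyper}
Let $n\ge3$ and $M=\Spin_{2n}^\eta(q)$. Let $G\ge M$ be $M$ itself with $n\ge4$, or $\Spin_{2n+1}(q)$ with $q$ odd, or $\Sp_{2n}(q)$ with $q$ even. Then each element of $G\smallsetminus Z$ is a product of two elements whose semisimple parts are conjugate to elements of $M$ with no eigenvalue $\pm1$ on $\F_q^{2n}$.
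\end{prop}

\begin{proof}
Let $T,T'<M$ be the preimages of $T_n^\eta$ and $T_{n-1}^{-\eta}\times T_1^-$. Choose $t'\in T'$ projecting onto generators of both factors. This is possible also for odd $q$, since both generators then have non-trivial spinor norm. The element $t'$ has no eigenvalue $\pm1$.

Next choose $\theta\in\Irr(T)$ of odd order not dividing the exponent of $T'$. As $\gcd(q^n-\eta,q^{n-1}+\eta)$ divides $q+1$, any odd prime that divides $q^n-\eta$ but not $q+1$ can serve as this order. Such a prime exists by Zsigmondy's theorem (take $7$ for $2^6-1$) unless $q^n-\eta=9$. In that case $T'\cong C_3\times C_3$ and we take $\theta$ of order $9$. Elements of $T\smallsetminus\ker\theta$ are not $2$-elements, so they have no eigenvalue $\pm1$.

Put $f=R_T(1-\theta)$ and $f'=\sum_{\theta'\in\Irr(T')}\overline{\theta'(t')}R_{T'}(\theta')$. By (R1) these have the required supports, and by (R2) we have $f*f'=R_T(1)*R_{T'}(1)$. Here $T=L_{n^\eta}$. Put $L=L_{(n-1)^{-\eta}}$. If $G=M$, then $T'=L$, and Lemma \ref{common} finishes the proof.

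Now let $G\ne M$. By Lemma \ref{gow} we need only consider non-semisimple $g$. We have $R_{T'}(1)=R_L(1)-R_L(\St_L)$, where $\St_L$ has a hole at $-1$ and two particles at $0$. All multiplicities in $R_T(1)$ and $R_{T'}(1)$ are $0$ or $\pm1$. The constituents of $R_T(1)$ that occur in $R_L(1)$ are $1$ and a character $\chi_2$ with a hole at $1-n$ and particles at $0,1$. Those that occur in $R_L(\St_L)$ are $\St$ and a character $\chi_1$ with a hole at $-1$ and particles at $0,n-1$. The symbol of $\chi_1$ is $\binom{1\ n}{0}$ if $\eta=+$ and $\binom{0\ n}{1}$ if $\eta=-$. By \cite[\S13.8]{Ca},
$$\chi_1(1)=\frac{(q^n+\eta)(q^n-\eta q)}{2(q-1)},\qquad\chi_2(1)=q^{n^2-2n}\chi_1(1)>\tfrac12q^{n^2-2}(q+1).$$

The character $\chi_1$ is one of the two non-trivial constituents of the rank $3$ permutation character on singular $1$-spaces. That permutation character is orthogonal to $R_T(1)$ and $R_{T'}(1)$, because the corresponding signed permutations have no positive $1$-cycle. As all multiplicities are $0$ or $\pm1$, it follows that $\chi_1$ has multiplicity $-1$ in both. Hence
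$$(f*f')(g)=1+\frac{\chi_1(g)}{\chi_1(1)}\pm\frac{\chi_2(g)}{\chi_2(1)}.$$

In the collinearity graph on singular $1$-spaces, each vertex has $k=q(q^{2n-2}-1)/(q-1)$ neighbors and $l=q^{2n-1}$ non-neighbors. The adjacency operator acts on the $\chi_1$-component by one of the scalars $\xi=-1\pm q^{n-1}$. The matrix of the projection onto this component has entries proportional to $1$, $\xi/k$ and $-(1+\xi)/l$ at equal, adjacent and non-adjacent pairs respectively. So $\chi_1(g)/\chi_1(1)$ is a weighted average of these three numbers. They are all at least $-1/(q+\dots+q^{n-1})\ge-1/6$.

Non-trivial unipotent classes of $G$ have at least $q^{2n}-1$ elements (see \cite{LS2}). Thus $|C_G(g)|<q^{2n^2-n-2}(q^2-1)$, and
$$\Bigl|\frac{\chi_2(g)}{\chi_2(1)}\Bigr|^2\le\frac{|C_G(g)|}{\chi_2(1)^2}<\frac{4(q-1)}{q^{n-2}(q+1)}\le\frac23.$$
Therefore $(f*f')(g)>5/6-\sqrt{2/3}>0$.
\end{proof}

\subsection{Exceptional groups}

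\begin{prop}\label{exc}
Let $G$ be of simply connected type, and let $G$ and $N$ be as in Table \ref{T1}. Then each element of $G$ is a product of two elements of order divisible by $N$.
\end{prop}

\begin{table}[ht]
\caption{Tori in exceptional groups}\label{T1}
\small
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c|l|l}
G&N&w&c&d\\ \hline
G_2(q),\ q\ge4&q^2\pm q+1,\text{ if prime to }3&6&q^3(q+1)&\frac16q(q-1)^2(q^2-q+1)\\
{}^3D_4(q)&q^4-q^2+1&4&q^{10}&\frac12q^3(q^3-1)^2\\
{}^2F_4(q),\ q\ge8&q^2+q+1+\sqrt{2q}\,(q+1)&12&q^3(q+1)&q^5\\
F_4(q)&(q^4+1)/(2,q-1)&8&q^{24}&q^{14}\\
E_6^\e(q),\ q\text{ odd}&(q^6+\e q^3+1)/(3,q-\e)&9&q^{36}&\\
E_6^\e(q),\ q\text{ even}&(q^6+\e q^3+1)/(3,q-\e)&9&2q^{32}&
\end{array}$$
\end{table}

\begin{proof}
There is a cyclic maximal torus $T=A\times A'$ with $|A|=N$ and $|A'|\le3$. The non-trivial elements of $A$ are regular, and $W(T)$ is cyclic of order $w$ and permutes them freely. In every case $A$ has more than $w$ generators. View $\Irr(A)$ as $\Irr(T/A')$. For a generator $a$ of $A$, the function
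$$f_a=\sum_{\theta\in\Irr(A)}\overline{\theta(a)}R_T(\theta)$$
is supported on elements of order divisible by $N$.

Suppose that $g$ is not a product of the required form. Then $g$ is not central, since $z=(za)a^{-1}$ for $z\in Z$. By Lemma \ref{gow} it is not semisimple. So $g_s$ is not regular, all its conjugates in $T$ lie in $A'$, and (R1) gives $R_T(\theta)(g)=R_T(1)(g)$ for $\theta\in\Irr(A)$. Put $\Psi=R_T(1)*R_T(1)$. For generators $a,b$ of $A$ we obtain from (R4)
$$0=(f_a*f_b)(g)=\Psi(g)+\bigl(N\cdot|\{x\in W(T):b^x=a^{-1}\}|-w\bigr)\frac{R_T(1)(g)}{R_T(1)(1)}.$$
The bracket takes both of the values $N-w$ and $-w$. Hence $\Psi(g)=R_T(1)(g)=0$, and by (R3) $g_s$ is not central.

Thus $C_G(g)$ is the centralizer of a non-trivial unipotent element in the proper reductive subgroup $C_G(g_s)$. The known centralizers of semisimple and unipotent elements \cite{De,LS2} give $|C_G(g)|\le c$, with $c$ as in Table \ref{T1}. The bounds come from root elements in the subsystems $A_2$ for $G_2$ and ${}^2F_4$, $A_1^4$ for ${}^3D_4$, and $B_4$ for $F_4$. For $E_6^\e$ the subsystem is $A_1A_5$ if $q$ is odd and $D_5$ if $q$ is even.

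The virtual character $R_T(1)$ is a signed sum of the $w$ unipotent characters of degree prime to $N$ \cite{BMM}. As $\St(g)=0$, we have $\Psi(g)=1+\sum_{\chi\in X}\chi(g)/\chi(1)$, where $X$ consists of those $w-2$ of them that differ from $1$ and $\St$. For any $Y\subseteq X$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\Bigl|\sum_{\chi\in Y}\frac{\chi(g)}{\chi(1)}\Bigr|^2\le c\sum_{\chi\in Y}\chi(1)^{-2}.
\end{equation}
The degrees are listed in \cite[\S13.9]{Ca}. In the first four rows of the table they are at least $d$, and $(w-2)c<d^2$. So $\Psi(g)\ne0$.

For $E_6^\e(q)$, the smallest character in $X$ satisfies $|\chi(g)|/\chi(1)\le19/20$, by Gluck's bound for non-trivial characters at non-central elements of quasisimple groups of Lie type \cite{Gl}. The next has degree greater than $q^{23}/2$, and the other five have degree greater than $q^{25}$. By \eqref{cs} these six contribute at most $\sqrt{5c}/q^{23}<1/20$. Again $\Psi(g)\ne0$, which is a contradiction.
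\end{proof}

\section{Derangements}

\subsection{Reductions}

Enlarging $H$ shrinks $\cD(G,H)$, so we may take $H$ maximal. The following cases of Theorem A are known.

\begin{thm}[\cite{LST1,LST2,BF}]\label{known}
Let $S$ be a non-abelian finite simple group with a maximal subgroup $M$. Then $\cD(S,M)^2=S$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $S$ is alternating, sporadic, of Lie type of (twisted) rank one, or $\PSL_3(q)$.
\item $S=\PSL_n(q)$ with $n\ge4$, and $M$ fixes no $1$-space or hyperplane.
\item $M$ is solvable.
\end{enumerate}
\end{thm}

The Tits group is treated in \S\ref{small}. Every other remaining group is $G/Z$, where $\bG$ is simple and simply connected and $G=\bG^F$ is quasisimple. From now on $H$ is a maximal subgroup of $G$ and $\cD=\cD(G,H)$. We call $(G,H)$ a \emph{counterexample} if $\cD^2\ne G$. Since $\cD=\cD^{-1}=\cD Z$, we always have $Z\subseteq\cD^2$. If some power of $x$ lies in $\cD$, for instance $x_s$, then so does $x$.

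Let $T_0U$ and $T_0U^-$ be opposite Borel subgroups of $G$. We need the case $h=1$ of the Gauss decomposition with prescribed semisimple part, which holds over every finite field and includes the twisted groups.

\begin{thm}[Ellers--Gordeev \cite{EG1,CEG}]\label{gauss}
For each $h\in T_0$, every element of $G\smallsetminus Z$ has a conjugate in $U^-hU$.
\end{thm}

A \emph{standard subgroup} is a group $K=[\bL,\bL]^F$, where $\bL$ is the standard Levi subgroup of an $F$-stable standard parabolic subgroup. It is again of simply connected type.

\begin{lem}\label{levi}
Let $K=[\bL,\bL]^F$ be a standard subgroup. Suppose that each element of $K$ is a product of two elements of $\bL^F$ whose semisimple parts lie in $\cD$. Then $\cD^2=G$.
\end{lem}

\begin{proof}
Let $Y\le U$ and $Y^-\le U^-$ be the unipotent radicals of the two parabolic subgroups with Levi factor $\bL^F$. Then $U^-U\subseteq Y^-KY$. By Theorem \ref{gauss}, any $g\notin Z$ is conjugate to some $y^-ky$ with $y^-\in Y^-$, $k\in K$ and $y\in Y$. Write $k=xx'$ as in the hypothesis. By the Schur--Zassenhaus theorem, the semisimple parts of $y^-x$ and $x'y$ are conjugate to those of $x$ and $x'$. So $y^-x$ and $x'y$ lie in $\cD$.
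\end{proof}

\begin{cor}\label{meets}
Let $(G,H)$ be a counterexample.
\begin{enumerate}[\rm(i)]
\item Every element of $T_0$ has a conjugate in $H$.
\item Let $K\cong\SL_k(q')$ be a standard subgroup with $k\ge2$ and $(k,q')\ne(2,2)$, and let $r$ be a primitive prime divisor of $(q')^k-1$. Then the subgroups of order $r$ in $K$ have conjugates in $H$.
\item $p$ divides $|H|$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) If $h\in T_0\cap\cD$, apply Lemma \ref{levi} with $K=1$ and the factorization $1=hh^{-1}$.

(ii) By Proposition \ref{typeA}(i) with $\theta$ of order $r$, each element of $K$ is a product of two $r$-singular elements. The Sylow $r$-subgroups of $K$ are cyclic. So if the claim failed, all $r$-singular elements of $K$ would lie in $\cD$, contrary to Lemma \ref{levi}.

(iii) Otherwise all non-trivial unipotent elements lie in $\cD$. Each element of $U^-U$ is a product of two of them, since $|U|=|U^-|>2$. Now apply Theorem \ref{gauss}.
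\end{proof}

\subsection{Six small groups}\label{small}

The following is Hoffman's ratio bound.

\begin{lem}\label{hoffman}
Let $D=D^{-1}$ be a normal subset of density $\delta$ in a finite group $S$. Suppose that $\mathrm{Re}\,\chi(g)\ge-\kappa\chi(1)$ for all $\chi\in\Irr(S)$ and $g\in S$, where $\kappa>0$. If $\delta>\kappa/(1+\kappa)$, then $D^2=S$.
\end{lem}

\begin{proof}
Let $f$ be the indicator function of $D$. The numbers $[f,\chi]$ are real, $[f,1]=\delta$, and $\sum_\chi[f,\chi]^2=\delta$. By \eqref{conv}, $(f*f)(g)\ge\delta^2-\kappa(\delta-\delta^2)>0$.
\end{proof}

In each row of Table \ref{T2}, the maximal subgroup $M$ has no elements of the orders listed, so all elements of $S$ of those orders are derangements. The centralizer orders in \cite{Atlas} give the lower bound for $\delta$, and the character tables show that the stated $\kappa$ is valid. Lemma \ref{hoffman} proves Theorem A for these pairs. With Theorem \ref{known}(iii), this settles $G_2(3)$ and the Tits group completely.

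\begin{table}[ht]
\caption{Small cases}\label{T2}
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l|c|c}
S&M&\text{orders missing from }M&\delta\ge&\kappa\\ \hline
\PSU_4(2)&2^4{:}\AAA_5,\ \SSS_6&9,12&7/18&3/5\\
\PSU_4(3)&\PSL_3(4),\ \AAA_7&8,9,12&77/216&1/2\\
\PSU_6(2)&\mathrm M_{22}&9,10,12,15,18&19/54&1/2\\
\Sp_6(2)&\SL_2(8){:}3&5,8,10,12,15&59/120&5/7\\
G_2(3)&\text{any non-solvable}&\text{two of }7,8,9,13&16/63&1/3\\
{}^2F_4(2)'&\text{any non-solvable}&16,\text{ and one of }10,13&7/20&1/2
\end{array}$$
\end{table}

\subsection{End of the proof of Theorem A}

Assume that $(G,H)$ is a counterexample. We derive a contradiction for each family of groups.

\subsubsection{The case $G=\SL_n(q)$ with $n\ge4$}
By Theorem \ref{known}, $H$ fixes a $1$-space or a hyperplane. Let $T$ be the cyclic torus of order $(q^n-1)/(q-1)$, and let $\theta$ be a faithful character of $T/Z$. Its order is at least $(q^n-1)/(q-1)^2>q^{n/2}-1$, so $\theta$ is in general position. The elements of $T\smallsetminus Z$ have no eigenvalue in $\F_q$, so they lie in $\cD$. Proposition \ref{typeA}(i) gives $\cD^2=G$.

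\subsubsection{The case $G=\SU_n(q)$ with $n\ge4$}
We claim that every prime $r$ dividing $|G/Z|$ divides $|H/Z|$. For $r=p$ this is Corollary \ref{meets}(iii). If $r\mid q^2-1$, then $r$ divides $|T_0/Z|$, and Corollary \ref{meets}(i) applies. Otherwise $-q$ has order $e$ modulo $r$ with $3\le e\le n$. If $e$ is even, apply Corollary \ref{meets}(ii) to a standard subgroup $\SL_{e/2}(q^2)$. If $e$ is odd, one of $\SU_e(q)$ and $\SU_{e+1}(q)$ is a standard subgroup, and we apply Proposition \ref{typeA}(ii) and Lemma \ref{levi}.

Liebeck, Praeger and Saxl \cite[Corollary 5 and Table 10.7]{LPS} determined the subgroups of simple groups with this property. The pair $(G/Z,H/Z)$ is either in the first three rows of Table \ref{T2} or is $(\PSU_5(2),\PSL_2(11))$. In the last case $T_0$ contains the non-conjugate elements $\diag(\omega,1,\omega,1,\omega)$ and $\diag(\omega,\omega^2,1,\omega^2,\omega)$ of order $3$. As $\PSL_2(11)$ has only one class of elements of order $3$, this contradicts Corollary \ref{meets}(i).

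\subsubsection{The case $G=\Sp_4(q)$}
Since $\mathrm{PSp}_4(3)\cong\PSU_4(2)$, we have $q\ge4$. If $q$ is even, a graph automorphism allows us to assume $H\ne\GO_4^\pm(q)$. By Theorem \ref{two} for the pair $2^+,2^-$, some element of $H$ has an eigenvalue of order $q^2-1$ or $q^2+1$. By \cite[Tables 8.12--8.14]{BHR}, $H$ is then the stabilizer of a totally singular $2$-space, or $\GL_2(q).2$, or $\Sp_2(q^2).2$, or $\GU_2(q).2$.

Consider semisimple elements with eigenvalues $\mu,\mu^{-1},1,1$, where $\mu\ne\pm1$. By Corollary \ref{meets}(i), $H$ contains such an element $x$ with $\mu\in\F_q$. It also contains such an element $y$ with $\mu\notin\F_q$. This follows from Lemma \ref{levi} and Proposition \ref{typeA}(i), applied to the long root $\SL_2(q)$ with $\theta$ faithful on $T/Z$.

In the last three cases for $H$, both $x$ and $y$ lie in the displayed subgroup of index $2$. For even $q$ this is because they have odd order. For odd $q$, the elements outside that subgroup are similar to their negatives, whereas $x$ and $y$ are not. So either $y$ fixes a totally singular $2$-space or $x$ is linear over $\F_{q^2}$. The eigenvalues rule out both possibilities.

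\subsubsection{Symplectic and orthogonal groups of rank $n\ge3$, with $H$ reducible}
An element with no eigenvalue $\pm1$ on an orthogonal $2n$-space fixes no non-singular $1$-space in it. For odd $q$ it fixes exactly one non-singular $1$-space in the ambient $(2n+1)$-space. For even $q$ it fixes exactly one quadratic form with the given polarization. So Proposition \ref{hyper}, with a suitable choice of $\eta$, shows that $H$ is not the stabilizer of a non-singular $1$-space. It also shows that $H$ is not $\GO_{2n}^\pm(q)<\Sp_{2n}(q)$.

Suppose then that $H$ stabilizes a totally singular or non-degenerate subspace $W$ of dimension $k\le n$, other than a non-singular $1$-space. A semisimple $e^-$-element is irreducible on $V_1$. For $e\ge3$, a semisimple $e^+$-element splits $V_1$ into two non-isomorphic irreducible totally singular subspaces.

In types $B$ and $C$, all $n^+$-elements and $n^-$-elements therefore lie in $\cD$, unless $W$ is a totally singular $n$-space. In that case all $n^-$-elements and $(n-1)^-$-elements lie in $\cD$. Either way Theorem \ref{two} gives $\cD^2=G$.

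In type $D$, suppose first that $W$ is a totally singular $n$-space. If $n\ge5$, we use the pair $(n-1)^-,(n-2)^-$. If $n=4$, triality takes $H$ to the stabilizer of a singular $1$-space.

For every other $W$, all $n^\e$-elements lie in $\cD$. If $\eta=-$ or $k\le2$, a semisimple $(n-1)^\eta$-element can stabilize $W$ only when $W$ lies in $V_2$, which is a non-degenerate plane of type $\e\eta$. Take $\eta=-$ if $k\ge3$. If $k=2$, choose $\eta$ so that $V_2$ is not isometric to $W$, and if $k=1$, so that $V_2$ is anisotropic. Theorem \ref{two} applies to the pair $n^\e,(n-1)^\eta$.

\subsubsection{Symplectic and orthogonal groups of rank $n\ge3$, with $H$ irreducible}
The subgroups $\GO_{2n}^\pm(q)<\Sp_{2n}(q)$ have just been excluded. Apply Corollary \ref{meets}(ii) to a standard $\SL_3(q)$. For each primitive prime divisor $r$ of $q^3-1$, it shows that $H$ has an element of order $r$ with a homogeneous component of dimension $3$ on $V$. As $r$ is odd, $H$ preserves no $\F_{q^2}$-structure on $V$.

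Put $e=n-1$ if $G=\Spin_{2n}^+(q)$, and $e=n$ otherwise.

\smallskip
(a) Suppose that $e-2>n/2$ and $(q,e)\ne(2,5)$. By Theorem \ref{two}, $H$ contains $e_i^-$-elements for two values $e_1>e_2$ in $\{e,e-1,e-2\}$. So its image $X$ in $\GL(V)=\GL_m(q)$ is irreducible and contains elements of orders $\Phi^*_{2e_i}(q)>1$, where $2e_1>2e_2>m/2$ and $m\ge10$. Guralnick and Malle \cite[Corollary 3.4]{GM2} show that such a group satisfies one of the following.
\begin{enumerate}[\rm(1)]
\item $X$ contains $\SL(V)$, $\SU(V)$, $\Sp(V)$ or $\Omega(V)$.
\item $X$ preserves an extension field structure of degree dividing $\gcd(m,2e_1,2e_2)$.
\item $X$ normalizes $\GL_m(q_0)$, where $q=q_0^b$ and $b>1$.
\item $q=2$, and $X$ is monomial or normalizes $\AAA_{m+1}$ or $\AAA_{m+2}$ acting on the deleted permutation module.
\end{enumerate}
Case (1) leaves only the excluded subgroups $\GO_{2n}^\pm(q)$. In case (2) the degree is $2$ or $4$, so $H$ preserves an $\F_{q^2}$-structure. In case (3), a primitive prime divisor of $q_0^{2be_1}-1$ divides $\Phi^*_{2e_1}(q)$ but not $|X|$. In case (4), all eigenvalues of elements of $X$ have order at most $m+2<2^{e_1}+1$. So none of these cases occurs.

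\smallskip
(b) Apart from $\Spin_8^+(q)$, the remaining groups are those in Table \ref{T3}. Their maximal subgroups are listed in \cite[Chapter 8]{BHR}. We discard the reducible ones, the groups $\GO_{2n}^\pm(q)$, and those that preserve an $\F_{q^2}$-structure. We also discard those whose order is not divisible by every primitive prime divisor of $q^3-1$. By Theorem \ref{two}, some element of $H$ has an eigenvalue of order $N_\tau$ or $N_{\tau'}$, for the pair shown. The last column of the table lists the subgroups that pass all these tests.

\begin{table}[ht]
\caption{Irreducible subgroups in small rank}\label{T3}
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|l}
G&\tau,\tau'&\text{remaining }H\\ \hline
\Sp_6(q)&3^-,2^-&\SL_2(q^3).3\\
\Spin_7(q)&3^-,2^-&\text{none}\\
\Sp_8(q)&4^-,3^-&\SL_2(q^3).3\ (q\text{ odd}),\ \SSS_{10}\ (q=2)\\
\Spin_9(q)&4^-,4^+&\text{none}\\
\Spin_8^-(q),\ \Spin_{10}^+(q)&4^-,3^-&\text{none}\\
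\Spin_{12}^+(q),\ \Sp_{10}(2),\ \Spin_{10}^-(2)&5^-,4^-&\text{none}
\end{array}$$
\end{table}

The two subgroups of $\Sp_8(q)$ have no element with an eigenvalue of order $q^4\pm1$, so the pair $4^+,4^-$ excludes them. Let $G=\Sp_6(q)$ and $H=\SL_2(q^3).3$. The case $q=2$ is in Table \ref{T2}. If $q\ge3$, Corollary \ref{meets}(i) gives an element of $H$ whose fixed space has dimension $4$. But this dimension is a multiple of $3$ for the $\F_{q^3}$-linear elements of $H$, and at most $2$ for the others.

\smallskip
(c) Let $G=\Spin_8^+(q)$. We may assume that no image of $H$ under triality is reducible. The order of $H$ is divisible by every primitive prime divisor of $q^3-1$. By Theorem \ref{two} for the pair $4^+,3^-$, the group $H$ has an element of order $(q^4-1)/(2,q-1)$ or $q^3+1$. In Kleidman's list \cite{Kl}, this leaves only $H=\AAA_9$ with $q=2$. All subgroups of order $5$ in $\AAA_9$ are conjugate. However, the standard subgroups $\SL_4(2)$ contain elements of order $5$ with fixed spaces of dimensions $0$ and $4$. This contradicts Corollary \ref{meets}(ii).

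\subsubsection{Exceptional groups other than $E_7(q)$ and $E_8(q)$}
Here $G$ appears in Table \ref{T1}, and by Proposition \ref{exc} $H$ has an element of order $N$. The maximal subgroups containing such an element are given in \cite[Proposition 2.11]{GM1}. For $F_4(q)$ they can be read off from \cite{Cr}; compare \cite[Theorem 2.1]{GM2}.

If $G={}^3D_4(q)$ or ${}^2F_4(q)$, then $H$ is the normalizer of the torus. It is solvable, so Theorem \ref{known}(iii) applies.

If $G=G_2(q)$ with $3\mid q$, take $N=q^2+q+1$. Then $H\cong\SL_3(q).2$. This group has no element of order $q^2-q+1$, contrary to Proposition \ref{exc}.

If $G=G_2(q)$ with $3\mid q+\e$, take $N=q^2+\e q+1$. Then $H$ is $\SL_3^\e(q).2$, or $\PSL_2(13)$ with $q=4$. So $H$ has cyclic Sylow $3$-subgroups. The subgroups of order $3$ in the two standard subgroups $\SL_2(q)$ are not conjugate, since their centralizers in $\bG$ have types $A_2$ and $A_1T_1$. This contradicts part (i) or (ii) of Corollary \ref{meets}, according as $\e=-$ or $\e=+$.

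If $G=F_4(q)$, then $H\cong\Spin_9(q)$. This group has cyclic Sylow $r$-subgroups for a primitive prime divisor $r$ of $q^3-1$. There are two standard subgroups $\SL_3(q)$, with long and short roots. Their subgroups of order $r$ are not conjugate, since the centralizers in $\bG$ have root systems $A_2$ with short and long roots respectively. This contradicts Corollary \ref{meets}(ii).

If $G=E_6^\e(q)$, then $H$ is of type $\SL_3^\e(q^3).3$, so $|H|$ is prime to $\Phi_4^*(q)$. This contradicts Corollary \ref{meets}(ii) for a standard $\SL_4(q)$ if $\e=+$, and for a standard $\SL_2(q^2)$ if $\e=-$.

\subsubsection{The cases $G=E_7(q)$ and $G=E_8(q)$}
Write $q=p^f$, and let $r_d$ be a primitive prime divisor of $p^{df}-1$. By Corollary \ref{meets}(ii) for a standard $\SL_7(q)$, the prime $r_7$ divides $|H|$. By Proposition \ref{exc} and Lemma \ref{levi} for the standard $E_6(q)$, the group $H$ has an element of order $\Phi_9^*(q)$. In particular $r_7r_9$ divides $|H|$. Note that $r_7\equiv1\pmod7$ and $r_9\equiv1\pmod9$.

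By \cite[Theorem 8]{LS1}, with the addition made in \cite{CST}, there are four possibilities for $H/Z$.
\begin{enumerate}[\rm(1)]
\item It is a subfield subgroup. Then it has no element of order $\Phi_9^*(q)$, as that would require a torus of rank at least $12$.
\item It is almost simple, with socle in the finite list \cite[Table 2]{LS1}. The only groups in that list with a prime divisor congruent to $1$ modulo $7$ are $\PSL_2(29)$ and $\mathrm{Ru}$. Neither has a prime divisor congruent to $1$ modulo $9$.
\item It is almost simple, with socle of Lie type and rank at most $4$ over $\F_{p^b}$. Moreover $p^b\le16$, or the socle has type $A_1$, ${}^2B_2$ or ${}^2G_2$ and $p^b\le2624$. Divisibility by $r_7$ forces $b=7$, and then $r_9\nmid|H|$.
\item It is parabolic, or belongs to the explicit lists of reductive and exotic subgroups. Among these, the order is divisible by $r_7r_9$ only if $G=E_8(q)$ and $H$ is the $E_7$-parabolic subgroup or has type $E_7A_1$ or $\SL_9(q).2$.
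\end{enumerate}

The $E_7$-parabolic and $E_7A_1$ subgroups have no element of order $r_4r_5$. Indeed, a maximal torus of $E_7(q)$ of order divisible by $r_5$ has type $A_4$, $A_4+A_1$ or $A_4+A_2$, and then its order is prime to $r_4$. On the other hand, by Proposition \ref{typeA}(i), each element of the standard subgroup $\SL_5(q)\times\SL_4(q)$ is a product of two elements of order divisible by $r_4r_5$. Lemma \ref{levi} gives $\cD^2=G$.

Finally, a subgroup of type $\SL_9(q).2$ has order prime to $r_{10}r_{12}$. By Theorem \ref{two} for the pair $6^-,5^-$, each non-central element of the standard subgroup $\Spin_{14}^+(q)$ is the product of an $r_{12}$-singular and an $r_{10}$-singular element. Each central element is a product of two $r_{12}$-singular elements. Lemma \ref{levi} again gives $\cD^2=G$.

There is thus no counterexample, and Theorem A is proved. \qed

\begin{thebibliography}{Atlas}

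\bibitem[Atlas]{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \textit{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[BHR]{BHR} J.N. Bray, D.F. Holt and C.M. Roney-Dougal, \textit{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, London Math. Soc. Lecture Note Ser. \textbf{407}, Cambridge University Press, 2013.

\bibitem[BMM]{BMM} M. Brou\'e, G. Malle and J. Michel, Generic blocks of finite reductive groups, \textit{Ast\'erisque} \textbf{212} (1993), 7--92.

\bibitem[BF]{BF} T.C. Burness and M. Fusari, On derangements in simple permutation groups, \textit{Forum Math. Sigma} \textbf{13} (2025); arXiv:2409.01043.

\bibitem[Ca]{Ca} R.W. Carter, \textit{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[CEG]{CEG} V. Chernousov, E.W. Ellers and N. Gordeev, Gauss decomposition with prescribed semisimple part: short proof, \textit{J. Algebra} \textbf{229} (2000), 314--332.

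\bibitem[Cr]{Cr} D.A. Craven, The maximal subgroups of the exceptional groups $F_4(p^n)$, $E_6(p^n)$ and ${}^2E_6(p^n)$ and related almost simple groups, \textit{Invent. Math.} \textbf{234} (2023), 637--719.

\bibitem[CST]{CST} D.A. Craven, D.I. Stewart and A.R. Thomas, A new maximal subgroup of $E_8$ in characteristic $3$, \textit{Proc. Amer. Math. Soc.} \textbf{150} (2022), 1435--1448.

\bibitem[De]{De} D.I. Deriziotis, \textit{Conjugacy Classes and Centralizers of Semisimple Elements in Finite Groups of Lie Type}, Vorlesungen Fachbereich Math. Univ. Essen \textbf{11}, 1984.

\bibitem[EG1]{EG1} E.W. Ellers and N. Gordeev, Gauss decomposition with prescribed semisimple part in Chevalley groups III: finite twisted groups, \textit{Comm. Algebra} \textbf{24} (1996), 4447--4475.

\bibitem[EG2]{EG2} E.W. Ellers and N. Gordeev, On the conjectures of J. Thompson and O. Ore, \textit{Trans. Amer. Math. Soc.} \textbf{350} (1998), 3657--3671.

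\bibitem[FG]{FG} J. Fulman and R. Guralnick, Derangements in finite classical groups for actions related to extension field and imprimitive subgroups and the solution of the Boston--Shalev conjecture, \textit{Trans. Amer. Math. Soc.} \textbf{370} (2018), 4601--4622.

\bibitem[GeM]{GeM} M. Geck and G. Malle, \textit{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem[Gl]{Gl} D. Gluck, Sharper character value estimates for groups of Lie type, \textit{J. Algebra} \textbf{174} (1995), 229--266.

\bibitem[Go]{Gow} R. Gow, Commutators in finite simple groups of Lie type, \textit{Bull. London Math. Soc.} \textbf{32} (2000), 311--315.

\bibitem[GM1]{GM1} R. Guralnick and G. Malle, Products of conjugacy classes and fixed point spaces, \textit{J. Amer. Math. Soc.} \textbf{25} (2012), 77--121.

\bibitem[GM2]{GM2} R. Guralnick and G. Malle, Simple groups admit Beauville structures, \textit{J. London Math. Soc.} \textbf{85} (2012), 694--721.

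\bibitem[Ha]{Ha} S. Harper, Permutation groups, derangements and connections, arXiv:2611.21894.

\bibitem[Hu]{Hu} J.E. Humphreys, Defect groups for finite groups of Lie type, \textit{Math. Z.} \textbf{119} (1971), 149--152.

\bibitem[Ka]{Ka} N. Kawanaka, Generalized Gelfand--Graev representations and Ennola duality, \textit{Adv. Stud. Pure Math.} \textbf{6} (1985), 175--206.

\bibitem[KK]{KK} H. Kishnani and R. Kundu, On conjugacy classes of derangements in symmetric and alternating groups, arXiv:2608.22428.

\bibitem[Kl]{Kl} P.B. Kleidman, The maximal subgroups of the finite $8$-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups, \textit{J. Algebra} \textbf{110} (1987), 173--242.

\bibitem[LST1]{LST1} M. Larsen, A. Shalev and P.H. Tiep, Products of normal subsets and derangements, arXiv:2003.12882.

\bibitem[LST2]{LST2} M. Larsen, A. Shalev and P.H. Tiep, Products of derangements in simple permutation groups, \textit{Forum Math. Sigma} \textbf{10} (2022), e83.

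\bibitem[LPS]{LPS} M.W. Liebeck, C.E. Praeger and J. Saxl, Transitive subgroups of primitive permutation groups, \textit{J. Algebra} \textbf{234} (2000), 291--361.

\bibitem[LS1]{LS1} M.W. Liebeck and G.M. Seitz, A survey of maximal subgroups of exceptional groups of Lie type, in: \textit{Groups, Combinatorics and Geometry (Durham, 2001)}, World Scientific, 2003, 139--146.

\bibitem[LS2]{LS2} M.W. Liebeck and G.M. Seitz, \textit{Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras}, Math. Surveys Monogr. \textbf{180}, Amer. Math. Soc., 2012.

\bibitem[LM]{LM} F. L\"ubeck and G. Malle, A Murnaghan--Nakayama rule for values of unipotent characters in classical groups, \textit{Represent. Theory} \textbf{20} (2016), 139--161.

\bibitem[MSW]{MSW} G. Malle, J. Saxl and T. Weigel, Generation of classical groups, \textit{Geom. Dedicata} \textbf{49} (1994), 85--116.

\bibitem[Sh]{Sh} O. Sheinfeld, On Shalev's quantitative version of Thompson's conjecture, arXiv:2609.22004.

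\end{thebibliography}
\end{document}
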